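\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\G}{\mathcal{G}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\title[An Elementary Proof of Rump's Retraction Conjecture]{An Elementary Proof of Rump's Retraction Conjecture for Quasilinear Cycle Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Quasilinear cycle sets describe a class of involutive solutions to the Yang--Baxter equation on abelian groups. Rump conjectured that the finite ones with more than one element are retractable. Dietzel recently proved this by means of cabling, the Kegel--Wielandt theorem and the structure of solvable groups. We give a short proof from the axioms that needs none of these. It shows that every minimal ideal lies in the socle, by counting the fixed points of a $p$-group and evaluating a telescoping sum.
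\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A \emph{set-theoretic solution} to the Yang--Baxter equation consists of a set $X$ and a bijection $r: X^2 \to X^2$ with
\begin{equation}
(r \times \id_X)(\id_X \times r)(r \times \id_X) = (\id_X \times r)(r \times \id_X)(\id_X \times r). \tag{YBE}
\end{equation}
Drinfeld \cite{Drinfeld} suggested this combinatorial version of an equation from mathematical physics \cite{Baxter,Yang}. Group theory entered the subject through the papers of Gateva-Ivanova and Van den Bergh \cite{GIVdB} and of Etingof, Schedler and Soloviev \cite{ESS}, which treat nondegenerate involutive solutions. Rump \cite{Rump_Decomposition} showed that giving such a solution amounts to giving a nondegenerate cycle set in the following sense.

\begin{defn}
A set $X$ with a binary operation $\ast$ is a \emph{cycle set} if all maps $\sigma_x: y \mapsto x \ast y$ are permutations of $X$ and
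\begin{equation} \label{eq:cycle}
\sigma_{x \ast y} \circ \sigma_x = \sigma_{y \ast x} \circ \sigma_y \quad (x,y \in X).
\end{equation}
It is \emph{nondegenerate} if the map $T: x \mapsto x \ast x$ is bijective, and \emph{retractable} if $\sigma_x = \sigma_y$ for some $x \neq y$.
\end{defn}

\begin{convention}
All cycle sets and all groups below are finite.
\end{convention}

Gateva-Ivanova \cite{GI} conjectured that $T = \id_X$ and $|X| > 1$ force $X$ to be retractable, and Vendramin \cite{Vendramin} found a counterexample. In connection with this problem, Rump \cite{Rump_Quasilinear} introduced \emph{quasilinear} cycle sets. These are the cycle sets on an abelian group $A$ for which
\begin{equation} \label{eq:quasilinear}
a \ast (b + c) = a \ast b + (a - b) \ast c \quad (a,b,c \in A).
\end{equation}
His retraction conjecture for this class is now a theorem of Dietzel \cite[Theorem 6.2]{Dietzel}.

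\begin{thm} \label{thm:main}
Every finite quasilinear cycle set with more than one element is retractable.
\end{thm}

Dietzel's proof is, to our knowledge, the only one so far. He enlarges the group generated by the $\sigma_a$ by the translations of $A$. With the cabling method of Lebed, Ram\'irez and Vendramin \cite{LRV}, he writes the enlarged group as a product of pairwise permutable nilpotent subgroups, so that it is solvable by the Kegel--Wielandt theorem \cite{Kegel}. He then obtains the result from two successive choices of minimal normal subgroups and the associated block systems. Byott and Jasko \cite{BJ} have proposed a more general conjecture on automorphisms of magmas and verified it in special cases. We do not consider that conjecture here.

The purpose of this note is to prove Theorem~\ref{thm:main} without solvability, normal subgroups or cabling. No result from the literature on cycle sets or braces is assumed. From group theory we need three facts: a transitive abelian permutation group is regular, a finite abelian group is the direct sum of its primary components, and the number of fixed points of a $p$-group on a set $Y$ is congruent to $|Y|$ modulo $p$.

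Three ingredients are shared with \cite{Dietzel}: the primary components of the permutation brace, the action of $A$ on its additive group, and a count of fixed points. The simplification comes from fixing a minimal ideal $B$ of $A$ at the outset, after which each prime can be treated separately. The fixed point count handles the primes dividing $|B|$. The other primes are handled by an averaging argument, Proposition~\ref{pro:coprime}, which replaces solvability. It is modelled on the transfer computation behind Burnside's normal complement theorem.

In Section~\ref{sec:preliminaries}, we construct the addition on the permutation group of a cycle set. In Section~\ref{sec:quasilinear}, we describe quasilinear cycle sets by difference operators and show that these respect the addition. Section~\ref{sec:closed} contains the averaging argument, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}.

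\section{Preliminaries} \label{sec:preliminaries}

Let $X$ be a nondegenerate cycle set, and let $\G = \G(X)$ be its \emph{permutation group}, generated under composition by the $\sigma_x$. The following addition on $\G$ is well known. Up to the inversion $g \mapsto g^{-1}$, it is that of the permutation brace \cite{CJO,ESS,Rump_braces}. We prove the little that we need about it.

\begin{pro} \label{pro:addition}
There is an abelian group structure $\oplus$ on $\G$, with neutral element $\id$, such that
\begin{equation} \label{eq:addition}
g \oplus \sigma_x = \sigma_{g(x)} \circ g \quad (g \in \G,\ x \in X).
\end{equation}
Every element of $\G$ has the form $\sigma_{x_1} \oplus \dots \oplus \sigma_{x_k}$.
\end{pro}

\begin{proof}
Define $t_x: \G \to \G$ by $t_x(g) = \sigma_{g(x)} \circ g$. As $t_x(g)$ sends $x$ to $T(g(x))$, it determines $g(x)$, and hence $g$. So $t_x$ is a permutation of $\G$. By \eqref{eq:cycle}, the expression
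\[
t_y(t_x(g)) = \sigma_{g(x) \ast g(y)} \circ \sigma_{g(x)} \circ g
\]
is symmetric in $x$ and $y$, so the $t_x$ generate an abelian group $L$. Each element of the finite group $\G$ is a product of maps $\sigma_y$, and $\sigma_y \circ g = t_{g^{-1}(y)}(g)$. Thus each element has the form $t_{x_1} \cdots t_{x_k}(\id)$. In particular, $L$ is transitive and therefore regular. Transport the group law of $L$ along the bijection $L \to \G$; $l \mapsto l(\id)$. This bijection sends $t_x$ to $\sigma_x$, and $g \oplus \sigma_x = t_x(g)$.
\end{proof}

We write $\ominus$ for subtraction in $(\G,\oplus)$. Suppose that maps $F: \G \to \G$ and $\varphi: X \to X$ satisfy
\begin{equation} \label{eq:criterion}
F(\id) = \id, \qquad F(h \oplus \sigma_x) = F(h) \oplus \sigma_{\varphi(x)} \quad (h \in \G,\ x \in X).
\end{equation}
By induction, $F(\sigma_{x_1} \oplus \dots \oplus \sigma_{x_k}) = \sigma_{\varphi(x_1)} \oplus \dots \oplus \sigma_{\varphi(x_k)}$, so $F$ is an endomorphism of $(\G,\oplus)$.

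\begin{pro} \label{pro:rho}
For each $g \in \G$, the map $\rho_g: h \mapsto (g \oplus h) \circ g^{-1}$ is an endomorphism of $(\G,\oplus)$ with $\rho_g(\sigma_x) = \sigma_{g(x)}$. A subgroup $H$ of $(\G,\oplus)$ that is invariant under all $\rho_g$ is also a subgroup of $(\G,\circ)$.
\end{pro}

\begin{proof}
We have $\rho_g(\id) = \id$ and $(g \oplus h)(x) = \rho_g(h)(g(x))$. Using \eqref{eq:addition} twice, we get
\[
\rho_g(h \oplus \sigma_x) = \sigma_{(g \oplus h)(x)} \circ \rho_g(h) = \rho_g(h) \oplus \sigma_{g(x)},
\]
so \eqref{eq:criterion} holds. For the last claim, note that $h \circ g^{-1} = \rho_g(h \ominus g) \in H$ whenever $g,h \in H$.
\end{proof}

\section{Quasilinear cycle sets} \label{sec:quasilinear}

Let $A$ be an abelian group, and let $\Sym_0(A)$ be the group of permutations of $A$ that fix $0$. For $a \in A$, define the \emph{difference operator} $D_a: \Sym_0(A) \to \Sym_0(A)$ by
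\[
(D_a g)(x) = g(a + x) - g(a).
\]
Direct substitution gives $D_0 g = g$, $D_a \id = \id$ and
\begin{equation} \label{eq:chain}
D_a D_b g = D_{a+b} g, \qquad D_a(f \circ g) = (D_{g(a)} f) \circ (D_a g).
\end{equation}
Thus $A$ acts on the set $\Sym_0(A)$, and the stabilizers are described by
\begin{equation} \label{eq:stabilizer}
D_b g = g \iff g(x + b) = g(x) + g(b) \ \text{ for all } x \in A.
\end{equation}

Now let $A$ be a quasilinear cycle set, and put $\tau = \sigma_0$ and $\G = \G(A)$. For $a = 0$, condition \eqref{eq:quasilinear} reads $\tau(b+c) = \tau(b) + \sigma_{-b}(c)$. Hence $\tau(0) = 0$ and
\begin{equation} \label{eq:sigma}
\sigma_a = D_{-a}\tau, \qquad D_b \sigma_a = \sigma_{a-b} \quad (a,b \in A).
\end{equation}
The first formula is Rump's description $a \ast b = \tau(b-a) - \tau(-a)$ of $A$ as a \emph{$\tau$-group}. It gives $T(a) = -\tau(-a)$, so $A$ is nondegenerate and Section~\ref{sec:preliminaries} applies. It also gives $\G \leq \Sym_0(A)$.

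The next statement is a form of the action of $A$ found by Dietzel \cite[Theorem 5.1]{Dietzel}.

\begin{pro} \label{pro:D_additive}
For each $b \in A$, the operator $D_b$ restricts to an endomorphism of $(\G,\oplus)$.
\end{pro}

\begin{proof}
By \eqref{eq:chain} and \eqref{eq:sigma}, $D_b$ sends a product of maps $\sigma_a$ to another such product, so it preserves $\G$. Since $h(a) - h(b) = (D_b h)(a-b)$, we have
\[
D_b(h \oplus \sigma_a) = D_b(\sigma_{h(a)} \circ h) = \sigma_{h(a) - h(b)} \circ D_b h = D_b h \oplus \sigma_{a-b},
\]
so \eqref{eq:criterion} holds.
\end{proof}

We recall two notions from \cite{Rump_Quasilinear}. The \emph{socle} $\Soc(A)$ consists of the $b \in A$ with $\tau(x+b) = \tau(x) + \tau(b)$ for all $x$. By \eqref{eq:stabilizer}, it is the stabilizer of $\tau$. It is therefore a subgroup, and \eqref{eq:sigma} gives
\[
\Soc(A) = \{ b \in A : \sigma_b = \sigma_0 \}.
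\]
An \emph{ideal} is a subgroup $B \leq A$ with $\tau(a + B) = \tau(a) + B$ for all $a \in A$. This condition says that each $D_a\tau$ maps $B$ onto itself, so the ideals are exactly the $\G$-invariant subgroups of $A$. A \emph{minimal} ideal is one that is minimal among the nonzero ideals.

\section{Permutation groups closed under differences} \label{sec:closed}

In this section, $A$ is any finite abelian group. No cycle set is involved.

\begin{defn}
A subgroup $H \leq \Sym_0(A)$ is \emph{closed} if $D_a h \in H$ for all $a \in A$ and $h \in H$.
\end{defn}

\begin{lem} \label{lem:fixed_point}
If a closed group $H$ fixes the point $b \in A$, then $D_b h = h$ for all $h \in H$.
\end{lem}

\begin{proof}
For all $x \in A$, we have $h(x+b) - h(x) = (D_x h)(b) = b = h(b)$. Now apply \eqref{eq:stabilizer}.
\end{proof}

We come to the averaging argument.

\begin{pro} \label{pro:coprime}
Let $H \neq \{\id\}$ be a closed group, and let $B \leq A$ be an $H$-invariant subgroup of order coprime to $|H|$. Then some $g \in H \setminus \{\id\}$ satisfies $D_b g = g$ for all $b \in B$.
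\end{pro}

\begin{proof}
Passing to a subgroup, we may assume that $H$ is minimal among the nontrivial closed groups. Suppose that the conclusion fails. We first show that
\begin{equation} \label{eq:claim}
D_c g = g \ \Longrightarrow \ g(c) = c \quad (g \in H,\ c \in B).
\end{equation}
Let $D_c g = g$, where we may assume $g \neq \id$. By our supposition, $g' = D_b g \neq g$ for some $b \in B$. The set
\[
C = \{ h \in H : h(x + c) = h(x) + c \text{ for all } x \in A \}
\]
is a subgroup of $H$, and it is closed because its defining identity passes from $h$ to $D_a h$. In the same way, the identity $g(x+c) = g(x) + g(c)$ yields $g'(x+c) = g'(x) + g(c)$. These two identities show that $\id \neq g^{-1} \circ g' \in C$. By minimality, $C = H$. Hence $g \in C$ and $g(c) = c$, which proves \eqref{eq:claim}.

Now let $b \in B$ be arbitrary. The operator $D_b$ permutes $H$. If $g, D_b g, \dots, D_{(n-1)b}\, g$ is one of its cycles, then $D_{nb}\, g = g$, and \eqref{eq:claim} gives
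\[
\sum_{i=0}^{n-1} (D_{ib}\, g)(b) = \sum_{i=0}^{n-1} \bigl( g((i+1)b) - g(ib) \bigr) = g(nb) = nb.
\]
Adding over all cycles, we obtain
\begin{equation} \label{eq:average}
\sum_{g \in H} g(b) = |H| \cdot b \quad (b \in B).
\end{equation}
For $h \in H$, the left side is unchanged when $b$ is replaced by $h(b) \in B$. Thus $|H| \cdot h(b) = |H| \cdot b$, and coprimality gives $h(b) = b$. So $H$ fixes $B$ pointwise. By Lemma~\ref{lem:fixed_point}, $D_b h = h$ for all $h \in H$ and $b \in B$, contrary to our supposition.
\end{proof}

\begin{rem}
The left side of \eqref{eq:average} is the value at $b$ of the transfer from the group generated by $H$ and the translations of $A$ to the subgroup of translations. Evaluating a transfer cycle by cycle is the classical step in the proof of Burnside's normal complement theorem, see \cite[Kapitel IV]{Huppert}.
\end{rem}

\section{Proof of Rump's retraction conjecture} \label{sec:proof}

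A quasilinear cycle set $A$ with $|A| > 1$ is a nonzero ideal of itself, so it has a minimal ideal. The following theorem thus shows that $\Soc(A) \neq 0$. This means that $\sigma_b = \sigma_0$ for some $b \neq 0$, which proves Theorem~\ref{thm:main}.

\begin{thm} \label{thm:minimal_ideal}
Every minimal ideal $B$ of a finite quasilinear cycle set $A$ is contained in $\Soc(A)$.
\end{thm}

\begin{proof}
Fix a prime $p$. Let $P$ be the $p$-primary component of $(\G,\oplus)$, and let $s_a$ be the component of $\sigma_a$ in $P$. As $p$ is arbitrary, it suffices to show that $s_b = s_0$ for all $b \in B$.

Endomorphisms of $(\G,\oplus)$ commute with the projection onto $P$. Hence Propositions~\ref{pro:rho} and~\ref{pro:D_additive}, together with \eqref{eq:sigma}, show that $P$ is invariant under all $\rho_g$ and $D_c$, and that
\begin{equation} \label{eq:s}
\rho_g(s_a) = s_{g(a)}, \qquad D_c s_a = s_{a-c} \quad (g \in \G,\ a,c \in A).
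\end{equation}
By Proposition~\ref{pro:rho}, any subgroup of $(P,\oplus)$ that is invariant under all $\rho_g$ and $D_c$ is a closed $p$-group under composition. Being contained in $\G$, it leaves $B$ invariant.

\medskip

\emph{Case 1: $p$ divides $|B|$.} Put $K = \{ b \in B : s_b = s_0 \}$. By \eqref{eq:s}, this is the stabilizer of $s_0$ in $B$, hence a subgroup. It is an ideal, since for $b \in K$ and $g \in \G$,
\[
s_{g(b)} = \rho_g(s_b) = \rho_g(s_0) = s_0.
\]
The $p$-group $P$ acts on $B$ and fixes $0$, so it also fixes some $b \in B \setminus \{0\}$. Lemma~\ref{lem:fixed_point} gives $s_b = D_b s_b = s_0$. Thus $K \neq 0$, and $K = B$ by minimality.

\medskip

\emph{Case 2: $p$ does not divide $|B|$.} Let $H$ be the subgroup of $(P,\oplus)$ generated by the elements $s_{a+b} \ominus s_a$ with $a \in A$ and $b \in B$. It is enough to show that $H = \{\id\}$. For $g \in \G$, we have $g(a+b) - g(a) = (D_a g)(b) \in B$. So by \eqref{eq:s}, all $\rho_g$ and $D_c$ send generators of $H$ to generators, and $H$ is a closed $p$-group. Consider the endomorphism
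\[
N(g) = \bigoplus_{b \in B} D_b g
\]
of $(P,\oplus)$. By \eqref{eq:s}, $N(s_a)$ depends only on the coset $a + B$, so $H \subseteq \ker N$. If $H \neq \{\id\}$, then Proposition~\ref{pro:coprime} provides a $g \in H \setminus \{\id\}$ with $D_b g = g$ for all $b \in B$. Then $\id = N(g) = g \oplus \dots \oplus g$, with $|B|$ summands. This is impossible, as $(P,\oplus)$ is a $p$-group and $p \nmid |B|$.
\end{proof}

Since the socle is a subgroup, Rump's conjecture for prime size, first proved in \cite[Corollary 4.8]{Dietzel}, follows at once.

\begin{cor}
If $p$ is prime, every quasilinear cycle set on $\Z/p\Z$ is given by $a \ast b = \alpha b$ with a constant $\alpha \neq 0$.
\end{cor}

\begin{proof}
The socle is nonzero, hence the whole group. So $\tau$ is an additive bijection, and $\sigma_a = \tau$ for all $a$.
\end{proof}

We close by noting that the minimality of $B$ was used only in Case 1. That case is immediate when $p$ does not divide the order of the permutation $\tau$. Indeed, $g \oplus \sigma_0 = \tau \circ g$ by \eqref{eq:addition}, so this order equals the order of $\sigma_0$ in $(\G,\oplus)$, and then $s_a = D_{-a}s_0 = \id$ for all $a$. Taking $B = A$, the same proof therefore shows that $\tau$ is an automorphism of the group $A$ whenever its order is coprime to $|A|$.

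\end{document}
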